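# Unitary Dirac States and a Plancherel Formula for Gravity-Yang-Mills Systems in 1+1 Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider torsionless two-dimensional gravity with a polynomial potential, coupled to a Yang-Mills field. All positive solutions of the point-split quantum constraints are classified, on an interval and on a circle, at every value of the mass. Their discrete quantum numbers are governed by the real and complex horizons within a distance $\hbar/2$ of the real axis. On the interval we construct a physical inner product and prove a Plancherel formula for it. With three or more horizons the boundary observables generate a factor of type II$_\infty$.

---

**1.** Two-dimensional gravity is one of the few generally covariant theories whose quantum constraints can be solved in closed form [1, 2, 3]. Strobl [1] showed that this remains true after coupling to a Yang-Mills (YM) field. His wave functions depend on a YM representation, on a mass $q$, and on discrete labels: the components and the homotopy classes of loops of a surface $\mathcal M_q$ in target space. The derivation is formal and leaves three points open (cf. also [4]). The labels are ambiguous at the critical masses, where $\mathcal M_q$ changes topology. The status of the extra solutions concentrated at critical points is unclear. And no inner product involving the labels is given.

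Inner products have since been constructed for the Jackiw-Teitelboim (JT) model [5, 6, 7]. There the potential is linear, and harmonic analysis on the universal cover of $SL(2,\mathbb R)$ is available [8]. The sinh potential has been related to a quantum group [9]. For polynomial potentials of degree two or more, starting with $R^2$-gravity, we know of no corresponding results.

Our first aim is a rigorous classification of the solutions of positive type, given in statements (A) and (B) below. It recovers the labels of [1], is unambiguous at critical masses, and accounts for the critical states. It also contains labels that the topology of $\mathcal M_q$ does not show. Our second aim is an inner product that includes the discrete labels. Statement (C) provides one for a spatial interval and extends the Plancherel formula of [8] to all polynomial potentials.

The action is that of [1] without the torsion term,

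$$S=\int\big[\Phi\,d\omega+X_aDe^a-v_0(\Phi)\,\varepsilon+\mathrm{tr}(EF+\kappa^2E^2\varepsilon)\big],\tag{1}$$

with a real polynomial $v_0$ and a compact connected gauge group. The Gauß law is solved by matrix elements of the YM holonomy on an interval, and by its characters on a circle. In an irreducible representation $k$ the operator $-\kappa^2\,\mathrm{tr}E^2$ is a number $\epsilon_k$, which shifts the potential to $v=v_0+\epsilon_k$ [1]. We fix $k$, put $\hbar=1$, and assume $v\not\equiv0$. (For $v\equiv0$ one has the familiar representation theory of the Poincaré group.) In terms of the spatial components of $e^\pm$ and $\omega$, the remaining constraints are

$$\partial X_\pm\mp\omega X_\pm\pm e^\mp v(\Phi)\approx0,\qquad \partial\Phi+e^+X_+-e^-X_-\approx0.\tag{2}$$

We let the wave function depend on $e^\pm$ and $\omega$. Then $v(\Phi)$ contains several functional derivatives at one point, which we regularize by using *null zigzags*. These are configurations made of finitely many segments, on each of which only one of $e^+,e^-,\omega$ is nonzero. By reparametrization invariance a segment matters only through the integral of that field. A zigzag is thus a word in letters $n_+(a)$, $n_-(b)$, $\ell(t)$, each additive in its argument. Local Lorentz invariance gives

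$$\ell(t)\,n_\pm(a)\,\ell(-t)=n_\pm(e^{\pm t}a),$$

so the words form the group $\Gamma=(\mathbb R*\mathbb R)\rtimes\mathbb R$.

A momentum $X_+$, $X_-$ or $\Phi$ acts by inserting the corresponding letter and applying $-i$ times the derivative at zero. Products are ordered insertions, which is point splitting. The relations of $\Gamma$ imply $[\Phi,X_\pm]=\mp iX_\pm$, and what remains of (2) is

$$\Psi\Big(\gamma\,\big([X_+,X_-]+iv(\Phi)\big)\,\gamma'\Big)=0\qquad(\gamma,\gamma'\in\Gamma).\tag{3}$$

We adopt (3), for functions smooth in the parameters of every word, as the definition of the quantum constraints. The algebra appearing here is Smith's [10], and the link between point splitting and quantization of the target space is known from [11]. Unitary modules and bimodules over this algebra are studied in [12, 13], mainly for reality conditions other than ours.

Let $W$ be the real polynomial with $W(0)=0$ and

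$$W(z+\tfrac i2)-W(z-\tfrac i2)=iv(z).\tag{4}$$

Up to terms of order $\hbar^2$ it is a primitive of $v$. The mass $Q=X_+X_-+W(\Phi+\frac i2)$ is central. For a given value $q$ we write $h=q-W$ and $d=\deg W\ge1$. The surface $\mathcal M_q$ is $X_+X_-=h(\Phi)$, and the real zeros of $h$ are the horizons.

On an interval the values of $X_\pm$ and $\Phi$ at an end are Dirac observables. They generate the attachment of segments, which should be unitary. Accordingly, a *sector of mass $q$* is a unitary representation $\rho$ of $\Gamma$ on a separable Hilbert space with two properties. The three one-parameter groups have self-adjoint generators $X_\pm,\Phi$. And there is a dense domain $\mathcal D$, invariant under $\Gamma$ and under the generators, on which

$$X_+X_-=h(\Phi+\tfrac i2),\qquad X_-X_+=h(\Phi-\tfrac i2).\tag{5}$$

Every solution of (3) that has mass $q$ and is positive definite on $\Gamma$ is a matrix element of a sector. To see this, apply the GNS construction and let $\mathcal D$ be spanned by all derivatives of the orbit of the cyclic vector. The converse will follow from (12).

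**2.** We begin with a model in which $X_+$ is diagonal, as in Kirillov's model for $SL(2,\mathbb R)$. Let $K$ be a separable Hilbert space with a self-adjoint unitary $J$. Inner products are antilinear in the first entry. On $L^2(\mathbb R,dr;K)$ put

$$X_+=Je^r,\qquad\Phi=p\equiv-i\partial_r,\qquad T=e^{-r}h(p+\tfrac i2)=e^{-r/2}h(p)e^{-r/2}.\tag{6}$$

Here $\mathrm{Dom}\,T$ consists of all $f\in L^2$ for which the distribution $Tf$ lies in $L^2$. Thus $JT$ is the adjoint of its restriction $S$ to $C_c^\infty$. The operator $X_-$ will be a self-adjoint extension of $S$. We describe these extensions by a residue pairing, a method taken from the theory of cone operators [14].

Let $\Sigma$ be the strip $|\mathrm{Im}\,z|<\frac12$. For any horizontal strip, $H^2$ denotes the holomorphic functions with uniformly bounded $L^2$ norms on horizontal lines. Write $\hat f(s)=(2\pi)^{-1/2}\int e^{-isr}f\,dr$. To each $f\in\mathrm{Dom}\,T$ belongs a holomorphic function $F:\Sigma\to K$ with

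$$F(s+\tfrac i2)=h(s+\tfrac i2)\hat f(s),\qquad F(s-\tfrac i2)=\widehat{Tf}(s),\qquad \Big\|\frac{F}{(z+i)^d}\Big\|_{H^2}\le C\big(\|f\|+\|Tf\|\big).\tag{7}$$

Indeed, put $u=(p+\frac i2)^{-d}Tf$ and $w=h(p+\frac i2)(p+\frac{3i}2)^{-d}f$, both in $L^2$. Then $(p+\frac{3i}2)^d(e^ru-w)=0$, so $u-e^{-r}w$ is a polynomial times $e^{r/2}$. It is square integrable on $r>0$ and therefore vanishes. By the Paley-Wiener theorem $\hat u$ is in $H^2$ of the strip $0<\mathrm{Im}\,s<1$, and $F(z)=(z+i)^d\hat u(z+\frac i2)$ satisfies (7). The argument also works for complex $q$, with $C$ locally uniform in $q$. We always denote the function (7) by the corresponding capital letter.

For real $q$ and $f,g\in\mathrm{Dom}\,T$ one has

$$\langle f,JTg\rangle-\langle JTf,g\rangle=2\pi i\,[F,G],\qquad [F,G]=\sum_{\alpha\in\Sigma}\operatorname*{Res}_{z=\alpha}\frac{\langle F(\bar z),JG(z)\rangle}{h(z)}.\tag{8}$$

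To prove this, call the quotient $B(z)$. By (7) the two inner products are the integrals of $B$ along the lower and the upper edge of $\Sigma$. Let $h_\epsilon$ arise from $h$ by moving each zero on an edge vertically outward by $\epsilon$. The residue theorem applies to $e^{-\epsilon z^2}Bh/h_\epsilon$. Since $|h/h_\epsilon|\le1$ on the closed strip, dominated convergence gives (8).

Write $h=h_0h_1$, where the monic polynomial $h_0$ contains exactly the zeros in $\Sigma$, and let $R=\mathbb C[z]/(h_0)$. The form (8) depends only on the classes of $F$ and $G$ in $R\otimes K$, and it is nondegenerate there. Functions $f\in C_c^\infty$ have class zero. Every class occurs, because $F=Ph_1e^{-z^2}$ comes from an element of $\mathrm{Dom}\,T$ for each $K$-valued polynomial $P$.

Now restrict $JT$ by requiring the class of $F$ to lie in a subspace $\Lambda$. By (8), the adjoint of this restriction belongs to the orthogonal space of $\Lambda$ with respect to $[\,,]$. Hence the closure of $S$ belongs to $\Lambda=0$, and the self-adjoint extensions $X_-$ belong to the subspaces that equal their orthogonal space. The boost $e^{itp}$ multiplies $F$ by $e^{it(z-i/2)}$. So the Lorentz relation $e^{itp}X_-e^{-itp}=e^{-t}X_-$ holds precisely if $z\Lambda\subset\Lambda$.

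Choose a basis of $R$ in which the scalar residue form is a diagonal matrix $\mathsf g$ with entries $\pm1$. Put $\tilde J=\mathsf g\otimes J$, and let $Z$ be multiplication by $z$. For the Hilbert space projection $\Pi$ onto $\Lambda\subset K^{\dim R}$, the two conditions read

$$\tilde J\,\Pi\,\tilde J=1-\Pi,\qquad(1-\Pi)Z\,\Pi=0.\tag{9}$$

We define the *label algebra* $\mathcal C_q$ as the universal C\*-algebra generated by a self-adjoint unitary $J$ and the entries of a matrix projection $\Pi$, subject to (9). Each representation $\pi$ of $\mathcal C_q$ on a space $K$ gives a unitary representation $\rho_\pi$ of $\Gamma$.

Consider next an arbitrary sector. The pairs $(X_+,\Phi)$ and $(X_-,\Phi)$ each generate a representation of the $ax+b$ group. Let $\mathcal H_\pm^\infty$ be their spaces of smooth vectors. By Poulsen's theorem [15], a group-invariant space of smooth vectors that is dense in the Hilbert space is dense in the Fréchet space of all smooth vectors. Applied to $\mathcal D$, this turns (5) into

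$$\langle X_+\xi,X_-\eta\rangle=\langle h(\Phi-\tfrac i2)\xi,\eta\rangle,\qquad\xi\in\mathcal H^\infty_+,\ \eta\in\mathcal H_-^\infty.\tag{10}$$

This relation is symmetric under $(X_+,X_-,\Phi,h(z))\to(X_-,X_+,-\Phi,h(-z))$. It extends to all $\eta\in\mathrm{Dom}\,X_-$, since $\mathcal H_-^\infty$ is a core.

The boosts preserve $\ker X_+$. On its orthogonal complement $\log|X_+|$ and $\Phi$ form a Weyl pair, so by the Stone-von Neumann theorem $X_+$ and $\Phi$ have the form (6) there. On $\ker X_+$, relation (10) gives $h(\Phi-\frac i2)=0$. Hence $\ker X_+$ is exactly the span of the eigenvectors of $\Phi$, and by symmetry so is $\ker X_-$. This common kernel splits off. By (4) it is a sum of one-dimensional sectors

$$X_\pm=0,\quad\Phi=c\in\mathbb R,\qquad v(c)=0,\quad q=W(c+\tfrac i2).\tag{11}$$

These are the critical states. On the complement, (10) with $\xi\in C_c^\infty$ says $X_-\subset JT$, so the representation there is some $\rho_\pi$. Only the relations of $\Gamma$ and (10) were used in this paragraph.

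Conversely, every $\rho_\pi$ is a sector. It satisfies (10) for $\xi\in C_c^\infty$, hence for all $\xi\in\mathcal H_+^\infty$ by Poulsen's theorem. In particular $X_+\mathcal H_+^\infty\subset\mathrm{Dom}\,X_-$. Let $\mathcal D$ be the common domain of all products of generators. It contains $C_c^\infty$, it is invariant under generators and boosts, and (5) holds on it. For $\eta\in\mathcal D$,

$$e^{iaX_+}\eta=\eta+iX_+\int_0^ae^{isX_+}\eta\,ds\ \in\ \mathrm{Dom}\,X_-.$$

From the differential expressions (6) we then obtain

$$\Phi\,e^{iaX_+}\eta=e^{iaX_+}(\Phi+aX_+)\eta,\qquad X_-e^{iaX_+}\eta=e^{iaX_+}(X_-+P_a)\eta.\tag{12}$$

Here $P_a=X_+^{-1}\big(h(\Phi+aX_++\frac i2)-h(\Phi+\frac i2)\big)$ is a polynomial in $a$, $X_+$ and $\Phi$, independent of $q$. So the generators preserve $e^{iaX_+}\mathcal D$, which therefore lies in $\mathcal D$. By the symmetry of (10) and the preceding paragraph, the same argument applies to $e^{ibX_-}$. Equation (12) and its mirror image also show that matrix elements between vectors of $\mathcal D$ are smooth on words, so they solve (3).

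Finally, a unitary intertwiner between $\rho_\pi$ and $\rho_{\pi'}$ commutes with $r$ and $p$. It is thus of the form $1\otimes u$, where $u$ must match $J$ and $\Lambda$ with $J'$ and $\Lambda'$. Any such $u$ intertwines. We have proved:

**(A)** *For every real $q$, the sectors of mass $q$ are exactly the direct sums of a representation $\rho_\pi$ and multiples of the critical sectors (11). The multiplicities and the equivalence class of $\pi$ are complete invariants, and $\rho_\pi(\Gamma)''=B(L^2(\mathbb R))\otimes\pi(\mathcal C_q)''$.*

The label algebra is easy to describe when the zeros of $h$ in $\Sigma$ are simple. Suppose there are $N$ real zeros $\alpha_j$ and $M$ conjugate pairs. Invariance under $z$ means $\Lambda=\bigoplus_\alpha\Lambda_\alpha$, where $\Lambda_\alpha\subset K$ contains the allowed values of $F(\alpha)$. Self-adjointness means $\Lambda_{\bar\alpha}=(J\Lambda_\alpha)^\perp$. For a real zero this says that the reflection $\sigma_j$ fixing $\Lambda_{\alpha_j}$ anticommutes with $J$. For a pair, one of the two subspaces is arbitrary. So $\mathcal C_q$ is generated by $1+N+M$ reflections, with the relations $J\sigma_j=-\sigma_jJ$ and no others. For $M=0$ this gives

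$$\mathcal C_q=\mathbb C^2\quad(N=0),\qquad\mathcal C_q=M_2(\mathbb C)\otimes C^*(\mathbb F_{N-1})\quad(N\ge1),\tag{13}$$

where the free group $\mathbb F_{N-1}$ is generated by the $\sigma_1\sigma_j$ on the subspace $J=1$.

The surface $\mathcal M_q$ consists of the half planes $X_+>0$ and $X_+<0$, glued along $N$ lines. It has the homotopy type of two vertices joined by $N$ edges. Hence in case (13) the sectors $\rho_\pi$ correspond to flat unitary bundles on $\mathcal M_q$, of any rank, as geometric and brane quantization would suggest [16].

On a circle the word $\gamma$ is defined only up to conjugation. Already for the JT model the invariant states are distributions, so we smear over a corner of the zigzag. For $\varphi\in C_c^\infty(\mathbb R^3)$ put

$$\rho(\varphi)=\int\varphi(a,t,b)\,e^{iaX_+}e^{it\Phi}e^{ibX_-}\,d\mu,\qquad d\mu=e^{-t}\,da\,dt\,db.\tag{14}$$

By (12), left multiplication by a generator acts on the product of exponentials as a differential operator in $a,t,b$. Integrating by parts, we find that $\rho(\varphi)$ maps into the domain of every polynomial $Y$ in the generators, and

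$$Y\rho(\varphi)=\rho(\varphi_Y)\tag{15}$$

with $\varphi_Y\in C_c^\infty$ independent of the sector.

Following the usual definition of a character [17], a *positive state on the circle* is given by a sector $\rho$ and a faithful normal semifinite trace $\tau$ on $\rho(\Gamma)''$ for which all $\rho(\varphi)$ lie in $L^2(\tau)$. Two states are identified if they have the same wave function

$$\Psi(\gamma;\varphi)=\tau\big(\rho(\gamma)\rho(\varphi)\rho(\varphi)^*\big).$$

The trace property expresses independence of the base point. The constraint (3) holds because, by (12) and (15), the vectors $\rho(\gamma)\rho(\varphi)$ span an invariant domain in $L^2(\tau)$.

By (A), $\tau$ consists of weights for the critical sectors and a trace $\mathrm{Tr}\otimes\mathsf t$, with $\mathsf t$ a trace on $\pi(\mathcal C_q)''$. We claim that all $\rho(\varphi)$ are square integrable if and only if $\mathsf t(1)<\infty$.

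Fix a unit vector $\xi\in C_c^\infty(\mathbb R)$. The generators are bounded on $\xi\otimes K$. So if $\varphi\ge0$ has integral one and sufficiently small support around the origin, the compression $m_0$ of $\rho(\varphi)\rho(\varphi)^*$ to $\xi\otimes K$ satisfies $m_0\ge\frac14$. This gives $\mathsf t(1)\le4\tau(\rho(\varphi)\rho(\varphi)^*)$.

For the converse, choose $0<\delta<1$ so that $h$ has no zero with $\frac12-\delta\le\mathrm{Im}\,z<\frac12$. For $f\in\mathrm{Dom}\,T$ the functions $F/h_\epsilon$ lie in $H^2$ of this substrip, with boundary norms bounded uniformly in $\epsilon$. So $F/h$ lies in $H^2$ there, which means $e^{-\delta r}f\in L^2$. By (15) the range of $\rho(\varphi)$ is thus contained in the domains of $p^2$, $e^r$ and $e^{-\delta r}$. The closed graph theorem shows that $(p^2+r^2)\rho(\varphi)$ is bounded, whence

$$\rho(\varphi)\rho(\varphi)^*\le C\,(p^2+r^2)^{-2}\otimes1.$$

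The right side has finite trace if $\mathsf t(1)<\infty$, which proves the claim.

The wave function determines $\mathsf t$ and the weights. Indeed, compare two states in the direct sum of their sectors. Equal wave functions give equal normal functionals $x\mapsto\tau(x\rho(\varphi)\rho(\varphi)^*)$. On $x=|\xi\rangle\langle\xi|\otimes mm_0^{-1}$ this functional takes the value $\mathsf t(m)$, and the critical projections yield the weights. Every bounded positive trace on $\mathcal C_q$ occurs, through its GNS representation. Thus:

**(B)** *The positive states of mass $q$ on the circle correspond bijectively to pairs consisting of a bounded positive trace on $\mathcal C_q$ and a weight $C_c\ge0$ for each solution $c$ of (11).*

In case (13) such a trace is a weight for each of the two components of $\mathcal M_q$, or a positive definite class function on $\pi_1(\mathcal M_q)$. These are the labels of [1].

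As a first example take the JT model, where $v=z$ and $h=q-z^2/2$. For $q>0$ the irreducible sectors are labelled by the angle $\theta$ in $\sigma_1\sigma_2=e^{i\theta}$ on the subspace $J=1$. They form the principal series. For $-\frac18<q<0$ there are two free reflections. Their four one-dimensional representations give discrete series, and their interval of two-dimensional representations gives the complementary series. For $q\le-\frac18$ two discrete series remain, and (11) is the trivial representation at $q=-\frac18$. This agrees with the known unitary dual [8].

As a second example take $R^2$-gravity coupled to $SU(2)$, normalized as in [1]. Then $v=\frac32(z^2-c^2)$ with $c^2=(3-k^2)/6$. With $\hbar$ restored, the strip is $|\mathrm{Im}\,z|<\hbar/2$ and

$$W=\tfrac12z^3-\tfrac32\big(c^2-\tfrac{\hbar^2}{12}\big)z.$$

If $h$ has zeros $x\pm iy$ and $-2x$, then $y^2=3(x^2-c^2)+\hbar^2/4$ and $q=-x(x^2+y^2)$. For $k\ge2$ the pair never enters the strip, and there is one irreducible sector for each mass. For $k=1$ and $\hbar<2$ the classical critical value $|q|=c^3=1/\sqrt{27}$ splits into

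$$q_1=(c^2-\hbar^2/12)^{3/2},\qquad q_2=c^3+c\hbar^2/4.$$

For $|q|<q_1$ the labels are those of $\mathbb F_2$. For $|q|>q_2$ there are none, and the critical states sit at $|q|=q_2$. In the window $q_1<|q|<q_2$ the surface $\mathcal M_q$ is simply connected, yet $\mathcal C_q$ is the unital free product $M_2(\mathbb C)*\mathbb C^2$. Each mass in this window carries a continuum of inequivalent irreducible sectors that is absent from [1].

**3.** We turn to the inner product. Discard the finitely many $q$ for which $h$ has a multiple zero. For $N\ge1$ let $\mathbb T$ be the free product of $N$ groups $\mathbb Z_2$ with generators $\sigma_j$. Joining $w$ to $\sigma_jw$ by an edge makes it a tree, the universal cover of the two-vertex graph above. Put $K=\ell^2(\mathbb T)$, let $\sigma_j$ act by left multiplication, and let $J$ be the parity of the word length. We mark the vertices $o_+=1$ and $o_-=\sigma_1$. For $N=0$, $\mathbb T$ consists of two isolated vertices $o_\pm$ with $J=\pm1$. At a zero $\alpha\in\Sigma$ with $\mathrm{Im}\,\alpha>0$ we take $\Lambda_\alpha=0$ and $\Lambda_{\bar\alpha}=K$.

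This defines the *regular sector* $\rho_q$. By (A) it generates the algebra

$$\mathcal A_q=B(L^2)\otimes\mathbb C^2\quad(N=0),\qquad \mathcal A_q=B(L^2)\otimes M_2(\mathbb C)\otimes L(\mathbb F_{N-1})\quad(N\ge1),\tag{16}$$

where $L(\cdot)$ is the group von Neumann algebra. It carries the faithful trace $\tau_q=\mathrm{Tr}\otimes\mathsf t$, with $\mathsf t(m)=\sum_\pm\langle o_\pm,m\,o_\pm\rangle$. The family is measurable in $q$, because the vectors exhibited after (8) give a core for $X_-$ that depends piecewise continuously on $q$.

The key property of the tree is that a wave leaving a vertex through a horizon never returns. Fix $f\in C_c^\infty(\mathbb R)$ and $\lambda$ with $\mathrm{Im}\,\lambda<0$. Let $u$ be the component at $o_+$ of $\tilde u=(X_--\lambda)^{-1}(f\otimes o_+)$. We claim that $u$ is the only scalar function in $\mathrm{Dom}\,T$ with

$$(T-\lambda)u=f,\qquad U(\alpha)=0\ \text{ at each zero }\alpha\in\Sigma\text{ with }\mathrm{Im}\,\alpha>0,\text{ or real with }h'(\alpha)<0.\tag{17}$$

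Only the condition at the real zeros and uniqueness need proof. Cut the edge from $o_+$ to $\sigma_jo_+$, and let $u'$ be the restriction of $\tilde u$ to the branch not containing $o_+$. It satisfies $JTu'=\lambda u'$. Apply (8) to $u'$. Nonreal zeros contribute nothing. At the two ends of an edge $\{w,\sigma_iw\}$ inside the branch, the values of $U'(\alpha_i)$ agree while the signs $J$ are opposite, so these terms cancel. Only the cut edge remains, and

$$\mathrm{Im}\,\lambda\;\|u'\|^2=-\pi\,|U(\alpha_j)|^2/h'(\alpha_j).$$

For $h'(\alpha_j)<0$ this forces $U(\alpha_j)=0$. If $g$ is the difference of two solutions of (17), then (8) gives $\mathrm{Im}\,\lambda\,\|g\|^2=\pi\sum_j|G(\alpha_j)|^2/h'(\alpha_j)\ge0$. So $g=0$, and the claim follows.

Next we continue (17) to $\mathrm{Im}\,q>0$ in order to integrate over the mass. This adapts the spectral averaging method of [18]. Put $\chi=e^{r/2}f$ and $y_n=\min(e^r,n)$, with $n$ so large that $y_n=e^r$ on the support of $f$. The vector

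$$w_n(q)=\big(q-W(p)-\lambda y_n\big)^{-1}\chi$$

exists and is holomorphic in $q$, since the operator is self-adjoint up to a bounded imaginary part that is at least $\mathrm{Im}\,q$. From

$$\mathrm{Im}\,q\,\|w_n\|^2+|\mathrm{Im}\,\lambda|\,\|y_n^{1/2}w_n\|^2=\mathrm{Im}\,\langle w_n,\chi\rangle$$

we get $\|w_n\|\le\|\chi\|/\mathrm{Im}\,q$ and $\|y_n^{1/2}w_n\|\le\|f\|/|\mathrm{Im}\,\lambda|$. By Montel's theorem a subsequence converges weakly to a holomorphic function $w(q)$. It solves $(h(p)-\lambda e^r)w=\chi$ in the sense of distributions. Hence $u(q)=e^{r/2}w(q)$ satisfies

$$(T-\lambda)u(q)=f,\qquad\|u(q)\|\le\|f\|/|\mathrm{Im}\,\lambda|.$$

Both $u$ and $e^{-r/2}u$ lie in $L^2$, so $\hat u(z-\frac i2)$ is in $H^2$ of the strip $0<\mathrm{Im}\,z<\frac12$. Comparing boundary values gives $U(z)=h(z)\hat u(z-\frac i2)$ there. Thus $U$ vanishes at all zeros of $h$ in that strip.

Now let $q=q_0+i\epsilon$ tend to a real value $q_0$ that was not discarded. Along a subsequence $u(q)$ converges weakly, and by (7) the functions $U$ converge locally uniformly in $\Sigma$. A real zero $\alpha$ at $q_0$ is displaced to $\alpha-i\epsilon/h'(\alpha)+O(\epsilon^2)$. It is therefore approached from above exactly when $h'(\alpha)<0$. So every weak limit solves (17), and by uniqueness $u(q)$ tends weakly to the function $u$ of the tree.

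Consider $m(q)=-\langle f,u(q)\rangle=-\langle\chi,w(q)\rangle$. It is bounded and holomorphic in the upper half plane, with $\mathrm{Im}\,m\ge0$. Moreover,

$$-q\,m(q)=\|\chi\|^2+\big\langle(W(p)+\bar\lambda e^r)\chi,w(q)\big\rangle\longrightarrow\|\chi\|^2\qquad(q\to i\infty).$$

By the Herglotz theorem, $m$ is the Stieltjes transform of a positive measure of total mass $\|\chi\|^2$. This measure is absolutely continuous because $m$ is bounded. Let $\nu_q$ be the spectral measure of $X_-$ for the vector $f\otimes o_+$ in the sector $\rho_q$. Inserting the boundary values just found, we get

$$\|\chi\|^2=\frac1\pi\int\mathrm{Im}\,m(q+i0)\,dq=\frac1\pi\int dq\int\frac{|\mathrm{Im}\,\lambda|}{|x-\lambda|^2}\,d\nu_q(x).$$

This holds for every $\lambda$ in the lower half plane. So the measure $\int\nu_q\,dq$ has constant Poisson transform and equals $\|\chi\|^2dx$. Replacing $(J,X_-)$ by $(-J,-X_-)$ gives the same result at $o_-$. After polarization,

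$$\int dq\;\big\langle f\otimes o_\pm,\;\psi(X_-)\,g\otimes o_\pm\big\rangle=\langle e^{r/2}f,e^{r/2}g\rangle\int \psi(x)\,dx\tag{18}$$

for all $f,g\in C_c^\infty(\mathbb R)$ and all bounded integrable $\psi$. The potential has dropped out.

We apply this to (14). Suppose first that $\varphi=\sum_j\varphi_j(a,t)\beta_j(b)$ is a finite sum with orthonormal $\beta_j$. Then

$$\rho_q(\varphi)=\sum_jB_j\,\psi_j(X_-),\qquad \psi_j(x)=\int\beta_j(b)e^{ibx}db,\qquad\int\psi_i\bar\psi_j\,dx=2\pi\delta_{ij}.$$

On a vertex with $J=\pm1$ the operator $B_j$ acts, independently of $q$, by

$$(B_j^\pm f)(r)=\int e^{-t}\,\tilde\varphi_j(\pm e^r,t)\,f(r+t)\,dt,\qquad\tilde\varphi_j(y,t)=\int\varphi_j(a,t)e^{iay}da.$$

Take an orthonormal basis $e_n\in C_c^\infty$ of $L^2(\mathbb R)$, so that $\tau_q(AA^*)=\sum_{n,\pm}\|A^*(e_n\otimes o_\pm)\|^2$. The functions $B_j^{\pm*}e_n$ lie in $C_c^\infty$, and (18) yields

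$$\begin{aligned}\int dq\;\tau_q\big(\rho_q(\varphi)\rho_q(\varphi)^*\big)&=2\pi\sum_{j,n,\pm}\|e^{r/2}B_j^{\pm*}e_n\|^2\\&=2\pi\sum_{j,\pm}\int e^{r-t}\,|\tilde\varphi_j(\pm e^r,t)|^2\,dr\,dt=4\pi^2\int|\varphi|^2\,d\mu.\end{aligned}\tag{19}$$

A general $\varphi$ is a uniform limit of such sums with supports in a fixed compact set. The corresponding operators converge in norm, and by (19) also in $L^2$. So (19) holds for all $\varphi\in C_c^\infty$.

We now define

$$\rho=\int^\oplus\rho_q\,dq,\qquad\mathcal A=\int^\oplus\mathcal A_q\,dq,\qquad\tau=\int\frac{dq}{4\pi^2}\,\tau_q,\qquad\mathcal H_{\rm phys}=L^2(\mathcal A,\tau).\tag{20}$$

The vectors $\rho(\varphi)\eta$ span a dense subspace invariant under $e^{isQ}$, hence a core for $Q$. By (15), any unitary commuting with $\rho(\Gamma)$ preserves this core and commutes with $Q$ on it. Therefore the bounded functions of $Q$ lie in $\rho(\Gamma)''$, and $\rho(\Gamma)''=\mathcal A$.

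To $A\in\mathcal H_{\rm phys}$ we assign the smeared wave function $\Psi_A(\gamma;\varphi)=\tau(\rho(\gamma)\rho(\varphi)A)$. It solves (3), again by (12) and (15). If it vanishes, then $\rho(\varphi)A=0$ for all $\varphi$, so $A=0$. Thus (20) is an inner product on solutions of the constraints. Left and right multiplication by $\rho(\gamma)$ are unitary and attach segments at the two ends. Finally, (19) says that $\varphi\mapsto\rho(\bar\varphi)^*$ is an isometry from $L^2(\mu)$ into $\mathcal H_{\rm phys}$. Its adjoint is the restriction of $\Psi_A$ to single corners. Altogether:

**(C)** *For every polynomial $v\not\equiv0$, (20) is a Hilbert space of solutions of the quantum constraints on the interval. The observables $X_\pm,\Phi$ at both ends are self-adjoint on it, and those at one end generate the algebras (16). The Plancherel formula*

$$\int|\varphi|^2\,e^{-t}\,da\,dt\,db=\int_{\mathbb R}\frac{dq}{4\pi^2}\;\tau_q\big(\rho_q(\varphi)\rho_q(\varphi)^*\big)$$

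*holds. In particular, each function in $L^2(\mu)$ is the restriction of exactly one physical state of the same norm.*

The Hilbert space of the coupled system (1) is the sum over $k$ of these spaces, each tensored with the matrix elements of the YM representation $k$.

**4.** We close with a check and some consequences. For the JT model, $\mu$ is the Haar measure on the open Bruhat cell. Consider the principal series with $q=\alpha^2/2$ and central parameter $\beta\in\mathbb R/\mathbb Z$, realized on the line. Its smooth vectors behave like $|x|^{-1+2i\alpha}e^{\pm i\pi\beta}$ for $x\to\pm\infty$. A Fourier transformation gives $e^{\pm i\theta}=\cos\pi(\beta-i\alpha)/\cos\pi(\beta+i\alpha)$, the sign depending on the order of the two zeros. The measure in (20) is then proportional to

$$dq\,\frac{d\theta}{2\pi}=\frac{\alpha\,\sinh2\pi\alpha}{\cosh2\pi\alpha+\cos2\pi\beta}\,d\alpha\,d\beta.$$

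For $q=-\nu^2/2$ it is proportional to $\nu\,d\nu$ on each of two discrete series. This is Pukánszky's measure [8].

The role of the discrete labels depends on the number of horizons. The centre of (16) is $\mathbb C^2$ for $N=0$, trivial for $N=1$, and $L^\infty(S^1)$ for $N=2$. In these cases the component of $\mathcal M_q$, or the angle dual to the winding number, is a quantum number commuting with all boundary observables. For $N\ge3$ the algebra (16) is a factor of type II$_\infty$. No such quantum number exists then, and the regular sector contains no irreducible one. Moreover, the reduced C\*-algebra of $\mathbb F_{N-1}$ then has a unique normalized trace [19]. So among the many circle states in (B), only multiples of $\tau_q$ are continuous in the norm of the regular sector. This already happens in $R^2$-gravity for $|q|<q_1$.

The critical states (11) and the additional sectors from complex horizons are unitary, but the Plancherel formula does not need them. In this respect they behave like the trivial representation and the complementary series.

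Three limitations should be stated. First, the zigzag regularization is part of our definition of the theory. We have matched its labels with those of [1], but have not constructed a transform to the formal loop functionals used there. Second, we do not claim that the Plancherel identity alone singles out (20). For the JT model an identity of the same form holds for every central quotient of the group, and the tree is the choice corresponding to the universal cover. Third, (C) concerns the interval. On the circle we have classified the positive states, while an inner product between them remains open for nonlinear $v$. So does the extension to torsion and to nonpolynomial potentials.

### References

[1] T. Strobl, *Dirac quantization of gravity-Yang-Mills systems in 1+1 dimensions*, hep-th/9403121.

[2] D. Louis-Martinez, J. Gegenberg, G. Kunstatter, *Exact Dirac quantization of all 2-D dilaton gravity theories*, gr-qc/9309018.

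[3] P. Schaller, T. Strobl, *Poisson-σ-models: a generalization of 2-D gravity Yang-Mills systems*, hep-th/9411163.

[4] T. Strobl, *Gravity in two spacetime dimensions*, hep-th/0011240, Section 7.2.

[5] J. Held, H. Maxfield, *The Hilbert space of de Sitter JT: a case study for canonical methods in quantum gravity*, arXiv:2410.14824.

[6] E. Alonso-Monsalve, *The Hilbert space of gauge theories: group averaging and the quantization of Jackiw-Teitelboim gravity*, arXiv:2512.03030.

[7] M. Miyaji, S. Sake, K. Shinmyo, *Inner product of closed universe from gravitational path-integral*, arXiv:2611.03789.

[8] L. Pukánszky, Math. Ann. **156** (1964) 96.

[9] Y. Fan, T. G. Mertens, *From quantum groups to Liouville and dilaton quantum gravity*, arXiv:2109.07770.

[10] S. P. Smith, Trans. Amer. Math. Soc. **322** (1990) 285.

[11] A. S. Cattaneo, G. Felder, Commun. Math. Phys. **212** (2000) 591.

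[12] D. Klyuev, *On unitarizable Harish-Chandra bimodules for deformations of Kleinian singularities*, arXiv:2003.11508.

[13] D. Gaiotto, *Sphere quantization of Higgs and Coulomb branches and analytic symplectic duality*, arXiv:2307.12396.

[14] J. B. Gil, G. A. Mendoza, *Adjoints of elliptic cone operators*, math/0108095; E. Schrohe, J. Seiler, *The resolvent of closed extensions of cone differential operators*, math/0209381.

[15] N. S. Poulsen, J. Funct. Anal. **9** (1972) 87.

[16] S. Gukov, E. Witten, *Branes and quantization*, arXiv:0809.0305.

[17] J. Dixmier, *C\*-algebras*, North-Holland, 1977, Chapters 6 and 17.

[18] B. Simon, T. Wolff, Commun. Pure Appl. Math. **39** (1986) 75; J.-M. Combes, P. D. Hislop, J. Funct. Anal. **124** (1994) 149.

[19] R. T. Powers, Duke Math. J. **42** (1975) 151; W. L. Paschke, N. Salinas, Pacific J. Math. **82** (1979) 211.
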